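# Completing the Chiral Calculation of the Deuteron Magnetic Quadrupole Moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete leading-order magnetic quadrupole moment (MQM) of the deuteron in chiral effective field theory with nonperturbative pions. It differs from the existing result in three ways. A term from the motion of the nucleon electric dipole moments (EDMs) must be added. The parity- and time-reversal-odd pion-nucleon-photon coupling, so far a free constant, is fixed by the nucleon tensor charge. The pion-exchange current enters with the opposite sign. For light-quark EDMs the MQM then follows from the deuteron EDM with no unknown constant, $m_d\mathcal M_d/d_d=-1.1\pm0.4$. With perturbative pions we also obtain the pion-exchange MQM at next-to-leading order in closed form. The correction is as large as the leading term.

---

A nucleus of spin one can violate parity ($P$) and time reversal ($T$) through two static moments, its electric dipole moment (EDM) and its magnetic quadrupole moment (MQM). The possible origins include the QCD angle $\bar\theta$ and operators of effective dimension six. Among the latter we consider the quark EDM (qEDM), the quark chromo-EDM (qCEDM), and the chiral-invariant ($\chi$I) gluonic and four-quark operators. Chiral effective field theory (EFT) assigns each source its own pattern of low-energy constants (LECs), so ratios of moments can tell the sources apart [1,2].

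The deuteron MQM has been computed in the zero-range approximation [3], with potential models [4,5], and at leading order (LO) with perturbative pions [6]. The most complete treatment we know of is that of Liu, de Vries, Mereghetti, Timmermans and van Kolck [7]. They iterated pion exchange and expressed the LO moment through five LECs. For the qEDM their result rests on a constant unrelated to any EDM, so that only an order of magnitude could be given. They also mention preliminary work at next-to-leading order (NLO) with perturbative pions, which to our knowledge has not appeared.

Here we show that the LO moment has a sixth term, determine the unknown qEDM constant, correct the exchange-current term, and carry out the NLO calculation. Two known ideas enter. An orbiting nucleon EDM produces an MQM, as is familiar for valence nucleons in heavy nuclei [8]; the corresponding vertex was used for the deuteron toroidal moment in Ref. [9]. Tensor quark bilinears can be treated as external sources of the chiral Lagrangian [10]. Neither idea was applied to the deuteron MQM in Refs. [3–7].

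We keep the conventions of Ref. [7], with $e>0$, $F_\pi=185$ MeV, $g_A=1.27$, $\kappa_0=-0.12$ and $\kappa_1=3.7$. With $\varphi=\boldsymbol\tau\cdot\boldsymbol\pi/F_\pi$, the axial coupling and the $P$- and $T$-odd vertices that we need are

$$
\mathcal L=N^\dagger\Big[-g_A\,\vec\sigma\cdot\vec\nabla\varphi-\bar g_0\varphi-\bar g_1\frac{\pi_3}{F_\pi}+\bar c_\pi\varphi\,\vec\sigma\cdot\vec B+\bar d_0\,\vec\sigma\cdot(\vec E+\vec v\times\vec B)\Big]N+\mathcal L_{NN}. \tag{1}
$$

Here $2\bar d_0=d_p+d_n$, and $\vec v$ is the mean of the initial and final nucleon velocities. The term $\mathcal L_{NN}$ contains the contact interactions of Ref. [7], which enter through $\bar C_0=\bar C_1-3\bar C_2$.

The $\vec v\times\vec B$ term is required by Lorentz invariance and is absent from Ref. [7]. It is the only $P$- and $T$-odd one-nucleon coupling to $\vec B$ with one gradient, since $\vec v\cdot\vec B$ and $\vec\sigma\cdot\vec\nabla\times\vec B$ are $T$-even. Parity allows further gradients in either magnetic vertex only in pairs.

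Chiral symmetry fixes $\bar c_\pi$. With $\hat d=\mathrm{diag}(d_u,d_d)$ and the Dirac spin matrix $\vec\Sigma$, the qEDM operator is

$$
-\tfrac i2\,\bar q\,\hat d\,\sigma^{\mu\nu}\gamma_5\,q\,F_{\mu\nu}=\bar q\,\hat d\;\vec\Sigma\cdot(\vec E+i\gamma_5\vec B)\,q . \tag{2}
$$

Regard $\hat dF_{\mu\nu}$ as an external source. Both QCD and the EFT are invariant under a local axial rotation of fields and sources. We choose the rotation that removes the pion field, $q=e^{i\gamma_5\varphi}q'$. To first order in $\varphi$, the kinetic term and Eq. (2) then produce the sources

$$
-\bar q'\gamma^\mu\gamma_5\,\partial_\mu\varphi\,q'+\bar q'\,\vec\Sigma\cdot\big(\hat d\,\vec E-\{\hat d,\varphi\}\vec B\big)q'+i\,\bar q'\gamma_5\vec\Sigma\cdot\big(\hat d\,\vec B+\{\hat d,\varphi\}\vec E\big)q' . \tag{3}
$$

At lowest order the nucleon couples to each source through its forward matrix element. The first term gives the $g_A$ vertex of Eq. (1), which fixes the sign of $\varphi$. The last term vanishes for a nucleon at rest and supplies the $\vec v\times\vec B$ vertex. The middle term involves the tensor charges $g_T^{u,d}$. Since $\{\hat d,\varphi\}=(d_u+d_d)\varphi+(d_u-d_d)\pi_3/F_\pi$, we find

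$$
\bar c_\pi=-(g_T^u-g_T^d)(d_u+d_d),\qquad 2\bar d_0=(g_T^u+g_T^d)(d_u+d_d). \tag{4}
$$

The first relation has corrections of relative order $m_\pi^2/M_{\rm QCD}^2$, with $M_{\rm QCD}\sim1$ GeV. The second neglects the EDMs of heavier quarks. The $\pi_3$ vertex and the isovector nucleon EDM give isovector currents, which have no deuteron expectation value. The lattice values $g_T^u=0.784(30)$ and $g_T^d=-0.204(15)$ at 2 GeV [11] give $\bar c_\pi/\bar d_0=-3.4(2)$.

The MQM operator associated with a current $\vec J$ is

$$
M=2\int d^3x\;x_3(\vec x\times\vec J)_3=\int d^3x\;\vec J\cdot\vec{\mathcal A},\qquad \vec{\mathcal A}=2x_3\,\hat z\times\vec x . \tag{5}
$$

The origin is at the center of mass, which corresponds to the Breit frame. A magnetic dipole $\vec\mu$ at $\vec x$ contributes $2(3\mu_3x_3-\vec\mu\cdot\vec x)$. In the state with $J_3=1$,

$$
\mathcal M_d=\langle\Psi|\widetilde M|\Psi\rangle+2\,\mathrm{Re}\,\langle\Psi|M|\widetilde\Psi\rangle , \tag{6}
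$$

where tildes mark the $P$- and $T$-odd parts of the current and of the wave function.

The strength of pion exchange is $\lambda=g_A^2m_N/4\pi F_\pi^2$. Pions are nonperturbative when $\lambda Q\sim1$, where $Q\sim m_\pi$ is the typical momentum. The LECs then contribute to $m_N\mathcal M_d$ at the orders $\bar d_0$, $\bar c_\pi$, $e\bar g_{0,1}/Q^2$ and $eF_\pi^2\bar C_0$. With the LEC scalings of Refs. [1,6], the LO terms are as follows.

- For $\bar\theta$, $\bar g_0$ is leading. The nucleon EDM is down by $Q^2/M_{\rm QCD}^2$.
- For the qCEDM, $\bar g_0$ and $\bar g_1$ are leading, and the nucleon EDM is again suppressed.
- For the qEDM, $\bar d_0$ enters at the same order as $\bar c_\pi$.
- For $\chi$I sources, $\bar d_0$ enters at the same order as $\bar g_{0,1}$ and $\bar C_0$.

The results of Ref. [7] are therefore incomplete for the last two classes.

We next construct the operators. Let $\vec r=r\vec n$, $\vec p$ and $\vec L$ be the relative position, momentum and orbital angular momentum, and let $\vec\nu=\vec n\times\hat z$. We also define

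$$
\vec S=\tfrac12(\vec\sigma^{(1)}+\vec\sigma^{(2)}),\qquad \vec D=\tfrac12(\vec\sigma^{(1)}-\vec\sigma^{(2)}),\qquad \tau_-=\tfrac12(\tau_3^{(1)}-\tau_3^{(2)}),
$$

$$
U=\frac{e^{-m_\pi r}}{4\pi r},\qquad \Gamma(\vec x,\vec y)=\vec\sigma^{(1)}\!\cdot\vec x\;\vec\sigma^{(2)}\!\cdot\vec y+\vec\sigma^{(1)}\!\cdot\vec y\;\vec\sigma^{(2)}\!\cdot\vec x .
$$

By Eq. (1), each nucleon carries the magnetic moment $\bar d_0\,\vec\sigma\times\vec v+\bar c_\pi\varphi\,\vec\sigma$. At nucleon 1, the pion field of nucleon 2 is $\varphi=(g_A/F_\pi^2)\,\boldsymbol\tau^{(1)}\!\cdot\boldsymbol\tau^{(2)}\,\vec\sigma^{(2)}\!\cdot\vec\nabla U$. Summing over the nucleons at $\pm\vec r/2$ gives

$$
\widetilde M_N=\frac{2\bar d_0}{m_N}\Big[3r_3(\vec S\times\vec p)_3+\vec S\cdot\vec L\Big], \tag{7}
$$

$$
\widetilde M_c=\frac{g_A\bar c_\pi}{F_\pi^2}\,\boldsymbol\tau^{(1)}\!\cdot\boldsymbol\tau^{(2)}\,rU'\big[3n_3\Gamma(\hat z,\vec n)-\Gamma(\vec n,\vec n)\big]. \tag{8}
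$$

In the neutron-proton system the ordinary spin and convection currents give

$$
M_1=\frac e{2m_N}\Big\{(1+\kappa_0)(3D_3r_3-\vec D\cdot\vec r)+\tau_-\big[(1+\kappa_1)(3S_3r_3-\vec S\cdot\vec r)+r_3L_3\big]\Big\}. \tag{9}
$$

Equations (8) and (9) agree with Ref. [7].

The exchange current follows from gauging the potential $V_\pi=(g_A^2/F_\pi^2)\,\boldsymbol\tau^{(1)}\!\cdot\boldsymbol\tau^{(2)}\,\vec\sigma^{(1)}\!\cdot\vec\nabla\,\vec\sigma^{(2)}\!\cdot\vec\nabla U$. With $\vec A_i=\vec A(\vec x_i)$,

$$
\int d^3x\,\vec J_\pi\cdot\vec A=\frac{eg_A^2}{F_\pi^2}(\boldsymbol\tau^{(1)}\!\times\boldsymbol\tau^{(2)})_3\Big[\big(\vec\sigma^{(1)}\!\cdot\vec A_1\,\vec\sigma^{(2)}+\vec\sigma^{(2)}\!\cdot\vec A_2\,\vec\sigma^{(1)}\big)\cdot\vec\nabla U+\vec\sigma^{(1)}\!\cdot\vec\nabla_1\,\vec\sigma^{(2)}\!\cdot\vec\nabla_2\,(\Phi U)\Big]. \tag{10}
$$

Here $\Phi$ is the straight-line integral of $\vec A$ from $\vec x_2$ to $\vec x_1$. The product $\Phi U$ gives the first-order change of the pion propagator for a pure gauge. It does so also when $\vec\nabla\cdot\vec A=\nabla^2\vec A=0$, since then $(m_\pi^2-\nabla_1^2)(\Phi U)=-2\vec A_1\cdot\vec\nabla U$.

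The overall sign of Eq. (10) is fixed by current conservation. For $\vec A=\vec\nabla\chi$ the square bracket reduces to $-(\chi_1-\chi_2)\,\vec\sigma^{(1)}\!\cdot\vec\nabla\,\vec\sigma^{(2)}\!\cdot\vec\nabla U$. Because $[\boldsymbol\tau^{(1)}\!\cdot\boldsymbol\tau^{(2)},\tau_3^{(1)}]=2i(\boldsymbol\tau^{(1)}\!\times\boldsymbol\tau^{(2)})_3$, Eq. (10) then equals $i[V_\pi,\frac e2\sum_i\tau_3^{(i)}\chi_i]$, as the continuity equation demands.

For $\vec A=\vec{\mathcal A}$ one has $\Phi=2R_3(\vec R\times\vec r)_3$, where $\vec R$ is the center-of-mass position. Differentiating and then setting $\vec R=0$ gives

$$
M_\pi=\frac{eg_A^2}{2F_\pi^2}(\boldsymbol\tau^{(1)}\!\times\boldsymbol\tau^{(2)})_3\big[rU\,\Gamma(\hat z,\vec\nu)-r^2U'\,n_3\Gamma(\vec n,\vec\nu)\big]. \tag{11}
$$

This is exactly minus the two-body operator printed in Ref. [7]. Our sign is that of the standard pion-exchange current [12].

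To evaluate the matrix elements we represent spin-triplet states by vectors $\vec\psi$. Then $(\vec S\cdot\vec x)\vec\psi=i\vec x\times\vec\psi$ and $\Gamma_{ij}(\vec x,\vec y)=2(\vec x\cdot\vec y\,\delta_{ij}-x_iy_j-y_ix_j)$. The operator $D_i$ maps $\vec\psi$ to a singlet of amplitude $\psi_i$. In terms of the $S$- and $D$-wave functions $u$ and $w$, the deuteron is

$$
\vec\Psi=\frac{\vec\psi}{\sqrt{4\pi}\,r},\qquad \vec\psi=a\,\vec\epsilon+(b-a)\,\vec n\,(\vec n\cdot\vec\epsilon),\qquad a=u+\frac w{\sqrt2},\quad b=u-\sqrt2\,w, \tag{12}
$$

with $\vec\epsilon=(1,i,0)/\sqrt2$. The angular averages of $|\vec n\cdot\vec\epsilon|^2$, $|\vec\nu\cdot\vec\epsilon|^2$ and $n_3^2|\vec n\cdot\vec\epsilon|^2$ are $\frac13$, $\frac13$ and $\frac1{15}$.

For Eq. (7) we use

$$
(\vec S\times\vec p)_3\vec\Psi=\hat z\,\vec\nabla\cdot\vec\Psi-\vec\nabla\Psi_3,\qquad \vec\nabla\cdot\vec\Psi=\frac{(\vec n\cdot\vec\epsilon)(rb'+b-2a)}{\sqrt{4\pi}\,r^2}.
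$$

Integration by parts gives

$$
\langle r_3(\vec S\times\vec p)_3\rangle=\int d^3r\,\big[2r_3\,\mathrm{Re}\,\Psi_3^*\vec\nabla\cdot\vec\Psi+|\Psi_3|^2\big]=\frac1{15}\int dr\,(b-a)(2rb'+3b-5a)=\frac{\sqrt2}5K+\frac9{10}P_D ,
$$

where $P_D=\int dr\,w^2$ and $K=\int dr\,w\,(u-ru')$. Adding $\langle\vec S\cdot\vec L\rangle=-3P_D$, we obtain the new LO term

$$
\mathcal M_N=\frac{d_p+d_n}{m_N}\left(\frac{3\sqrt2}5\,K-\frac3{10}\,P_D\right). \tag{13}
$$

The bracket in Eq. (8) averages to $\frac4{15}(a^2+3ab+b^2)$. With Eq. (4),

$$
\mathcal M_c=-\frac{g_A(g_T^u-g_T^d)}{\pi F_\pi^2}\,(d_u+d_d)\,X,\qquad X=\int\frac{dr}r\,(1+m_\pi r)\,e^{-m_\pi r}\Big(u^2-\frac{uw}{\sqrt2}-\frac{w^2}{10}\Big). \tag{14}
$$

Equations (13) and (14) hold for any deuteron wave function. For a local potential $V_C+V_TS_{12}$, the radial equations give $(uw'-wu')'=6uw/r^2+\sqrt8\,m_NV_T\,ab$. Integrating this against $r^2$ yields $K=-(m_N/\sqrt2)\int dr\,r^2V_T\,ab$. Iterated pion exchange has $V_T\sim r^{-3}$ and $u,w=\mathcal O(r^{3/4})$ at the origin [13]. Hence $K$ and $X$ both converge without a counterterm.

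The parity admixture is generated by the potential

$$
-\frac{2g_A}{F_\pi^2}\,U'\,\vec n\cdot\big(\bar g_0\,\boldsymbol\tau^{(1)}\!\cdot\boldsymbol\tau^{(2)}\vec D+\bar g_1\tau_-\vec S\big).
$$

We write the $^1P_1$ and $^3P_1$ parts of $\sqrt{4\pi}\,r\widetilde\Psi$ as $v_s\,\vec n\cdot\vec\epsilon$ and $v_t\,\tau_-(\vec S\cdot\vec n)\vec\epsilon$. Let $\gamma$ be the binding momentum, $L_l=-\partial_r^2+l(l+1)/r^2+\gamma^2$, and $V_{s,t}$ the strong potentials in the two waves. Then

$$
(L_1+m_NV_s)\,v_s=-\frac{6m_Ng_A\bar g_0}{F_\pi^2}\,U'b,\qquad (L_1+m_NV_t)\,v_t=\frac{2m_Ng_A\bar g_1}{F_\pi^2}\,U'a . \tag{15}
$$

The constant $\bar C_0$ adds a short-range source to the first equation.

For $M_\pi$ we need the isospin factor $\langle(\boldsymbol\tau^{(1)}\!\times\boldsymbol\tau^{(2)})_3\,\tau_-\rangle=2i$ and the two averages

$$
\vec\psi^{\,\dagger}\Gamma(\hat z,\vec\nu)(\vec n\times\vec\epsilon)\to\tfrac2{15}(4a+b),\qquad n_3\,\vec\psi^{\,\dagger}\Gamma(\vec n,\vec\nu)(\vec n\times\vec\epsilon)\to\tfrac2{15}\,b .
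$$

The polarization contributions to the MQM and to the EDM are then

$$
\mathcal M_s=-\frac{e(1+\kappa_0)}{15m_N}\int dr\,r\,v_s\,(3a+2b),\qquad d_{\rm pol}=\frac e3\int dr\,r\,v_t\,a, \tag{16}
$$

$$
\mathcal M_t=\frac e{15m_N}\int dr\,v_t\Big\{(1+\kappa_1)\,r(2a+3b)+r(a-b)-4\lambda e^{-m_\pi r}\big[4a+(2+m_\pi r)b\big]\Big\}. \tag{17}
$$

The one-body terms were given by Korkin [5], with whom we agree except for the small $D$-wave term of $\mathcal M_s$. The complete LO moments are

$$
\mathcal M_d=\mathcal M_N+\mathcal M_c+\mathcal M_s+\mathcal M_t,\qquad d_d=\big(1-\tfrac32P_D\big)(d_p+d_n)+d_{\rm pol}. \tag{18}
$$

For the Argonne $v_{18}$ (AV18) potential [14], Ref. [7] quotes the spin, convection and exchange terms of $\mathcal M_t$ as $0.031(1+\kappa_1)$, $0.003$ and $0.008$, in units of $-(\bar g_1/F_\pi)\,e\,\mathrm{fm}^2$. The first two can be tested against $d_{\rm pol}=-0.19\,(\bar g_1/F_\pi)\,e$ fm [1]. Since $2a+3b=5a-3(a-b)$, the spin coefficient must be $0.040-3\times0.003=0.031$, as quoted.

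The third term cannot have the sign of the first. For AV18 both $a$ and $b$ are positive. The local $^3P_1$ potential has no bound state, so its Green's function is positive and $v_t$ has no node. By Eq. (17), the exchange term therefore opposes the spin term. As our operator differs from that of Ref. [7] only in sign, $0.008$ must be replaced by $-0.008$.

For $K$ and $X$ we use analytic wave functions, so that every number follows from a closed formula:

$$
u=Ae^{-\gamma r}(1-e^{-\beta r})^\alpha,\qquad w=\rho\,e^{-\delta r}u,\qquad \mathcal N(s)\equiv\int dr\,u^2e^{-sr}=\frac{A^2(2\alpha)!\,\beta^{2\alpha}}{\prod_{j=0}^{2\alpha}(2\gamma+s+j\beta)} .
$$

With $Y(s)=m_\pi\mathcal N(s)+\int_s^\infty\mathcal N$, the integrals are

$$
P_D=\rho^2\mathcal N(2\delta),\qquad K=\frac\rho2\big[3\mathcal N(\delta)+\delta\,\mathcal N'(\delta)\big],\qquad X=Y(m_\pi)-\frac\rho{\sqrt2}Y(m_\pi+\delta)-\frac{\rho^2}{10}Y(m_\pi+2\delta).
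$$

We take $\gamma=0.2316$ fm$^{-1}$, $A=0.885$ fm$^{-1/2}$ and $m_\pi=138$ MeV. The parameters $\beta$, $\delta$ and $\rho$ are set by the normalization, by $P_D$, and by the impulse-approximation quadrupole moment of $0.27$ fm$^2$. We vary the hardness of the core, $\alpha$, and $P_D$:

| $\alpha$ | $P_D$ | $\beta$ (fm$^{-1}$) | $\delta$ (fm$^{-1}$) | $\rho$ | $K$ | $X$ (fm$^{-1}$) |
|---|---|---|---|---|---|---|
| 4 | 0.0576 | 2.03 | 0.21 | 0.434 | 0.270 | 0.18 |
| 2 | 0.0576 | 1.50 | 0.20 | 0.419 | 0.274 | 0.20 |
| 2 | 0.045 | 1.54 | 0.16 | 0.335 | 0.257 | 0.22 |

All three functions reproduce the AV18 matter radius of 1.97 fm, which was not fitted, to within 0.5%. The bracket in Eq. (13) is $0.21\pm0.01$.

The integral $X$ is more sensitive to the core. The one-digit $\bar c_\pi$ coefficient of Ref. [7] corresponds to $X\simeq0.14$ fm$^{-1}$, which lies below our values. We have not traced this difference, and we include it in the uncertainty. Taking the AV18 polarization integrals from Ref. [7], with the corrected sign, we arrive at

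$$
\begin{aligned}
\mathcal M_d={}&\big[0.044(2)\,(d_p+d_n)-0.085(20)\,(d_u+d_d)\big]\,\mathrm{fm}\\
&-\Big[0.039\,\frac{\bar g_0}{F_\pi}+0.14\,\frac{\bar g_1}{F_\pi}+0.0011\,F_\pi^3\bar C_0\Big]\,e\,\mathrm{fm}^2 .
\end{aligned} \tag{19}
$$

The errors shown are wave-function spreads and exclude higher orders. The $\bar C_0$ term keeps the factor-of-two model dependence found in Ref. [7].

We turn to perturbative pions [15], for which $\mathcal M_{s,t}$ were known only at LO [6]. From here through Eq. (26) we set $m_\pi=1$ and write $\xi=\gamma/m_\pi$, $k=1+\xi$ and $\zeta=1+2\xi$. Let

$$
h_0=e^{-r},\qquad h_1=\Big(1+\frac1r\Big)e^{-r},\qquad h_2=\Big(1+\frac3r+\frac3{r^2}\Big)e^{-r}.
$$

Pion exchange gives $m_NV_s=3\lambda h_0/r$ and $m_NV_t=\lambda(h_0+2h_2)/3r$. To first order in $\lambda$, $u=A(e^{-\xi r}+\lambda f_0)$ and $w=\sqrt8A\lambda f_2$, while the LO admixtures are proportional to $f_1$. These functions solve $L_lf_l=j_l$ with $j_l=h_l(r)e^{-\xi r}/r$. The range correction enters through $Z=A^2/2\gamma$, with $Z-1$ counted as NLO.

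Comparing Laplace transforms shows that $j_l=\int_k^\infty ds\,P_l(z)h_l(sr)$, where $P_l$ is a Legendre polynomial and $z=(s^2+1-\xi^2)/2s$. Since $L_lh_l(sr)=(\xi^2-s^2)h_l(sr)$,

$$
f_l=\int_k^\infty\frac{ds\,P_l(z)}{s^2-\xi^2}\Big[(1-\delta_{l0})\Big(\frac\xi s\Big)^lh_l(\xi r)-h_l(sr)\Big]. \tag{20}
$$

The homogeneous term removes the leading singularity at the origin. There $f_1=\frac12(1-\xi r)+\dots$ and $f_2=\frac3{4r}-\frac\xi2+\dots$. We cut the radial integrals at $r_c$ and define

$$
F_{l,n}=\int_{r_c}^\infty dr\,r^ne^{-kr}f_l,\qquad \Lambda=-\ln(2kr_c)-\gamma_E ,
$$

with $\gamma_E$ the Euler constant.

Using $L_1(r^2e^{-\xi r})=4\xi re^{-\xi r}$, first-order perturbation theory in Eqs. (15)–(17) gives

$$
\mathcal M_s=-\frac{e(1+\kappa_0)g_A\bar g_0}{4\pi F_\pi^2}\Big\{\frac{2kZ}{\zeta^2}+\lambda\Big[T_S-4T_D-\tfrac25T_D'-3F_{1,1}\Big]+c_s\Big\}, \tag{21}
$$

$$
d_{\rm pol}=-\frac{em_Ng_A\bar g_1}{12\pi F_\pi^2}\Big\{\frac{2kZ}{\zeta^2}+\lambda\Big[T_S+2T_D+2T_D'-F_{1,1}-2F_{1,0}-2F_{1,-1}\Big]+c_t\Big\}, \tag{22}
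$$

$$
\frac{m_N\mathcal M_t}{d_{\rm pol}}=1+\kappa_1-\frac{\lambda\zeta^2}{5k}\Big[3(2+3\kappa_1)\,T_D'+8\xi\,(6F_{1,0}+F_{1,1})\Big]. \tag{23}
$$

The wave-function corrections are

$$
T_S=\int dr\,f_0\big[(1+r)e^{-kr}+4\xi rf_1\big],\qquad T_D=F_{2,0}+F_{2,1},\qquad T_D'=4\xi\int dr\,rf_1f_2 .
$$

The constants $c_{s,t}$ represent $S$-$P$ contact interactions, which add a multiple of $h_1(\xi r)$ to $v_{s,t}$.

Five of the moments follow by inserting Eq. (20) and integrating first over $r$ and then over $s$. With $\ell_1=\ln\zeta$ and $\ell_2=\ln(2k/\zeta)$,

$$
\begin{aligned}
F_{0,1}&=\frac1{\zeta^2}\Big(2k\ell_2-\frac{\ell_1}{2\xi}\Big)-\frac1{2k\zeta},\qquad F_{1,1}=\frac1{\zeta^2}\Big(\frac{1+k}{2k}-\ell_2\Big),\\
F_{1,0}&=\frac1{4\xi^3}\Big[\ell_1\ell_2+\mathrm{Li}_2\Big(\frac\zeta{2k}\Big)-\mathrm{Li}_2\Big(\frac1{2k}\Big)\Big]-\frac{\xi(1-\xi)+2(k-\xi^2)\ell_2}{2\xi^2\zeta},\\
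F_{2,1}&=\frac1{8\xi^2}\Big[6(3-4\xi^2)F_{1,0}+\frac{2(1+4\xi)(8\xi^2-3)}{\zeta^2}\,\ell_2+\frac{38\xi^4+24\xi^3-19\xi^2-12\xi-3}{k\zeta^2}\Big],\\
F_{2,2}&=\frac1{\zeta^3}\Big[(3-4\xi^2)\ell_2+\frac{16\xi^3+29\xi^2+8\xi-6}{4k^2}\Big].
\end{aligned} \tag{24}
$$

The lower moments follow from Green's identity applied to $f_l$ and $r^ne^{-kr}$, keeping the boundary terms at $r_c$. In particular,

$$
F_{1,-1}=\frac12\Big(\Lambda+\frac{1+k}{2k}+\zeta F_{1,1}\Big)-kF_{1,0},\qquad F_{2,0}=\frac14\Big(3\Lambda+\frac{(1+3k)^2}{4k^2}+\zeta F_{2,2}\Big)-kF_{2,1}. \tag{25}
$$

The integrals with two $f$'s reduce to these moments through the identities

$$
L_1(r^2f_0')=r^2j_0'+4rj_0-4\xi^2rf_0,\qquad L_1(r^2f_2'-3rf_2)=r^2j_2'+rj_2-4\xi^2rf_2 .
$$

Multiplying by $f_1$ and integrating by parts gives

$$
\begin{aligned}
\xi T_S={}&3F_{1,0}-kF_{1,1}-F_{0,1}-\frac{\ell_1}{2\xi},\\
\xi T_D'={}&\frac32\zeta\Lambda+\frac{9(3+\xi)}8+\frac1{4k}-3(1+k)F_{1,-1}-3(k+\zeta)F_{1,0}\\
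&-kF_{1,1}+2(1-\xi)F_{2,0}-\tfrac12F_{2,1}.
\end{aligned} \tag{26}
$$

As checks, $\Lambda$ cancels in $T_D'$, and both right-hand sides vanish at $\xi=0$.

At the physical point $\xi=0.331$ and $\lambda m_\pi=0.486$. The square brackets in Eqs. (21) and (22) are then $-3\Lambda-4.33$ and $\frac12\Lambda+1.50$. Both contact terms are therefore needed for renormalization at NLO. The singlet logarithm is six times larger than the triplet one, in line with the preliminary indication reported in Ref. [7].

This logarithm comes entirely from the deuteron $D$ wave, not from $^1P_1$ rescattering. The same mechanism is visible in Eq. (15), where the singlet is driven by $u-\sqrt2w$ and the triplet by $u+w/\sqrt2$. For the wave functions above, the ratio of these sources is about one half between 1 and 2 fm. That is roughly the factor by which the singlet-to-triplet ratio of Ref. [7], $0.044/0.031$, falls short of its zero-range value of 3.

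Equation (23) contains neither $Z$ nor a contact term, so it tests the expansion directly. It evaluates to $4.7-5.7$, whereas the nonperturbative value is $3.5$. The correction has the right sign, but it exceeds the leading term. The 30% accuracy expected for the perturbative MQM [6] is thus not borne out, and we use Eq. (19) to discuss the sources.

For the $\bar\theta$ term, $\bar g_1$ is formally subleading, but later work found it larger than assumed in Ref. [7]. The values are $\bar g_0/F_\pi=(15.5\pm2.5)\times10^{-3}\,\bar\theta$ and $\bar g_1/F_\pi=-(3.4\pm1.5)\times10^{-3}\,\bar\theta$ [16]. The two pion terms then nearly cancel:

$$
\mathcal M_d\simeq\big[-0.60(10)+0.48(21)\big]\times10^{-3}\,\bar\theta\;e\,\mathrm{fm}^2 . \tag{27}
$$

A large MQM is therefore not a reliable signature of $\bar\theta$. The sensitivity to $\bar g_0$ survives in the combination $\mathcal M_d-3.5\,d_{\rm pol}/m_N$, from which $\bar g_1$ drops out.

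For the qCEDM, the corrected exchange current lowers the isovector term by 10%. In terms of the deuteron mass $m_d$,

$$
\frac{m_d\mathcal M_d}{d_d}\simeq7.0+1.9\,\frac{\bar g_0}{\bar g_1}. \tag{28}
$$

For up- and down-quark EDMs, both deuteron moments are proportional to $d_u+d_d$. Their ratio contains no $P$- and $T$-odd parameter:

$$
\frac{m_d\mathcal M_d}{d_d}=\frac2{1-\frac32P_D}\left[\frac{3\sqrt2}5K-\frac3{10}P_D-\frac{g_T^u-g_T^d}{g_T^u+g_T^d}\,\frac{g_Am_N}{\pi F_\pi^2}\,X\right]=-1.1\pm0.4 . \tag{29}
$$

The three wave functions give $-1.0$, $-1.2$ and $-1.3$, and the value of $X$ implied by Ref. [7] gives $-0.7$. Previously even the sign of this ratio was unknown.

For $\chi$I sources, $d_d$ is expected to be dominated by the nucleon EDMs [1]. Equation (13) alone gives

$$
\frac{m_d\mathcal M_d}{d_d}\simeq+0.46 . \tag{30}
$$

With the dimensional estimate $|\bar d_0|\sim5\,(|\bar g_{0,1}|/F_\pi)\,e$ fm of Ref. [7], the terms kept there add about $0.2$, of either sign. On that estimate the new term is the largest. The qEDM and $\chi$I sources, which both predict $d_d\simeq d_p+d_n$, are then distinguished by the sign of $\mathcal M_d/d_d$.

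In conclusion, the LO deuteron MQM is given by Eq. (18), and numerically by Eq. (19). It includes the motion of the nucleon EDMs and a conserved exchange current, and its pion-nucleon-photon coupling is fixed by lattice QCD. The closed NLO expressions show that perturbative pions are inadequate for this observable at the physical pion mass. For light-quark EDMs, the ratio of the MQM to the EDM is now a prediction in both sign and size. Its quoted error is dominated by the single integral $X$, which a calculation with chiral wave functions could sharpen.
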